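# Uniqueness in the canonical approach to 2D induced gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The representations of the left and right Virasoro constraints on one canonical pair are classified with no ansatz, for densities of any differential order and any nonzero central charges. Up to local canonical transformations near generic fields, there are four when the charges are equal, two when they differ but have the same sign, and none otherwise. Liouville theory is the only interacting one. The same proof shows that Toda and free fields exhaust the minimal representations of left and right principal $W$ algebras.

PACS number(s): 11.10.Ef, 11.25.Hf

## I. INTRODUCTION

Popović and Sazdović [1], using the method of [2], derived 2D induced gravity from the anomalous constraint algebra. One looks for functions $T_\pm$ of a canonical pair, $\{\phi,p\}=\delta$, such that

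$$\{T_\pm,T_\pm\}=-[T_\pm(\sigma)+T_\pm(\bar\sigma)]\delta'\pm\kappa_\pm\delta''',\qquad\{T_+,T_-\}=0,\tag{1.1}$$

where $\kappa_\pm=\hbar c_\pm/24\pi$. Each solution gives an effective action

$$W=\int d\tau d\sigma\,(p\dot\phi-h^+T_+-h^-T_-).\tag{1.2}$$

For $\kappa_+=\kappa_-=\kappa$ they found

$$T_\pm=\pm\frac{J_\pm^2}{2\kappa}+J_\pm'\pm\mu e^\phi\pm\theta pe^{\phi/2},\qquad J_\pm=p\mp\frac\kappa2\phi',\tag{1.3}$$

which leads to the Liouville action. They assumed that $T_\pm$ consists of the square of a linear current, its derivative, and a potential without derivatives. This leaves open whether the Liouville action follows from the algebra or only from the ansatz.

In this paper we remove the ansatz. The densities may be any smooth functions of $\sigma$ and finitely many derivatives of $\phi$ and $p$, and the nonzero constants $\kappa_\pm$ are independent. We will find that $\kappa_+\kappa_->0$ is necessary. Near generic fields every solution is then equivalent, by an invertible local canonical transformation, to

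$$T_\pm=\pm\frac{J_\pm^2}{2\kappa}+\beta_\pm J_\pm'\pm\mu e^\phi,\qquad\beta_+=\Big(\frac{\kappa_+}{\kappa_-}\Big)^{1/4},\quad\beta_-=\frac\eta{\beta_+}.\tag{1.4}$$

Here $\kappa={\rm sgn}(\kappa_+)\sqrt{\kappa_+\kappa_-}$, $\eta=\pm1$, and $\mu=0$ unless $\beta_+=\beta_-$. We obtain this as the rank one case of a classification for $W$ algebras.

The Liouville solution goes back at least to [3], and it was used as a Wess-Zumino term in [4]. Free scalars with unequal background charges appear in [5]. The $W$ symmetry of Toda theory was established in [6,7], and the Hamiltonian operators of given Liouville-type equations were studied in [8]. These works start from a model or from a class of equations. Our result is the converse statement, that the algebra admits no other minimal local representation. We know of no earlier proof of this, even for (1.1).

The method has several precedents. Drinfeld classified Poisson homogeneous spaces by Lagrangian subalgebras [9], and these subalgebras were described by Karolinsky, Delorme, and Evens and Lu [10]. Miura maps of evolution equations were related to homogeneous spaces in [11]. Holonomy connects Hamiltonian Virasoro spaces with finite-dimensional ones in [12]. The new step here is to extract a Lagrangian subalgebra from an arbitrary local solution of the bracket relations, and to rebuild the canonical fields from it.

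In Sec. II we write the constraints as components of a connection and draw the first consequences of the bracket relations. In Sec. III we attach a Lagrangian subalgebra to every minimal representation. Sec. IV contains the classification and the effective action, and Sec. V the concluding remarks.

## II. CANONICAL ANALYSIS OF THE CONSTRAINTS

### A. Constraints as components of a connection

Let $\mathfrak g_\pm$ be split real reductive Lie algebras of ranks $r_\pm$. Let $(\,,)_\pm$ be invariant symmetric forms, positive definite on split Cartan subalgebras $\mathfrak h_\pm$. Put

$$\mathfrak d=\mathfrak g_+\oplus\mathfrak g_-,\qquad\langle\,,\rangle=(\,,)_+-(\,,)_-,\qquad r=r_++r_-.\tag{2.1}$$

Thus each simple ideal may have any nonzero real level, and its sign decides to which summand the ideal belongs.

Fix a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$, so that $\mathfrak b^\perp=\mathfrak n$. We work in a connected group with Lie algebra $\mathfrak d$, and put $N=\exp\mathfrak n$. For each positive root $\gamma$ of $\mathfrak g_\pm$ choose root vectors with $(e^\pm_\gamma,f^\pm_\gamma)_\pm=1$.

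Let $f=f_++f_-$ be the sum of the $f^\pm_\alpha$ over the simple roots. Complete it to a principal $sl(2)$ triple with $e\in\mathfrak n$. The centralizer $\mathfrak s$ of $e$ lies in $\mathfrak b$ and has dimension $r$. Let $\pi:\mathfrak d\to\mathfrak s^*$ be the map given by $\langle\,,\rangle$.

Write $\nabla=\partial+{\rm ad}\,\mathcal A$, with $\partial=\partial_\sigma$. We use three standard facts of Drinfeld-Sokolov reduction [6,7].

1. Every connection with $\mathcal A\in f+\mathfrak b$ is brought to the form $f+w$, $w\in\mathfrak s$, by a unique $N$-valued gauge transformation. Both this transformation and $w$ are differential polynomials in $\mathcal A$.

2. For $\mathcal A=f+w$ and any $\mathfrak s^*$-valued function $a$, there is a unique $\varepsilon=Pa$ with $\pi\varepsilon=a$ and $\nabla\varepsilon\in\mathfrak s$. Here $P$ is a differential operator.

3. The classical $W$ algebra is the bracket
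$$\{F_1,F_2\}=-\int\langle\varepsilon_1,\nabla\varepsilon_2\rangle,\qquad\delta F_i=\int\langle\varepsilon_i,\delta\mathcal A\rangle,\tag{2.2}$$
of gauge invariant functionals on $f+\mathfrak b$. It does not depend on the gauge, or on the $\mathfrak n$-valued ambiguity of $\varepsilon_i$. In the gauge $f+w$ its Hamiltonian operator is
$$L=-\nabla P.\tag{2.3}$$

For example, take $sl(2)$ with standard matrices $E,H,F$ and the form $\pm2\kappa_\pm\,{\rm tr}\,XY$. For $\mathcal A=F+tE$ one finds

$$\varepsilon=aF-\tfrac12a'H+(ta-\tfrac12a'')E,\qquad\nabla\varepsilon=(-\tfrac12a'''+2ta'+t'a)E.\tag{2.4}$$

Hence $T_\pm=\pm2\kappa_\pm t$ obeys (1.1). The Virasoro problem is the case $\mathfrak d=sl(2)\oplus sl(2)$.

### B. Local representations

Let $u=(\phi,p)$ denote $m$ canonical pairs, with constant Poisson matrix $K$. A *local function* is a smooth function of a finite jet $(\sigma,u,u',\dots)$.

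Let $w$ be an $\mathfrak s$-valued local function on a nonempty open set $U$ of $k$-jets, and let $D$ be its linearization, $\delta w=D\,\delta u$. We call $w$ a *representation* if it satisfies the $W$ algebra, that is, if

$$DKD^*=L.\tag{2.5}$$

A change of variables $u\mapsto\Phi(u)$ by local functions is *canonical* if its linearization satisfies $SKS^*=K$. Two representations are *equivalent* if $w=\tilde w\circ\Phi$ for such a $\Phi$. All changes of variables are understood in a neighbourhood of a given jet.

A *configuration* is a smooth $u(\sigma)$ on a compact interval, with its $k$-jets in $U$. Along it, let $g$ solve $g'=-\mathcal Ag$ with $\mathcal A=f+w$. Then $\nabla={\rm Ad}_g\,\partial\,{\rm Ad}_g^{-1}$. Since $\pi P=1$, the formal pseudodifferential operator

$$R=-\pi\,{\rm Ad}_g\,\partial^{-1}{\rm Ad}_g^{-1}\big|_{\mathfrak s}\qquad\text{satisfies}\qquad RDKD^*=RL=1.\tag{2.6}$$

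Taylor expansion at any point maps formal operators with smooth coefficients into a skew field, that of formal operators with Laurent series coefficients. Over a skew field, (2.6) requires $2m\ge r$.

From now on we consider *minimal* representations, those with $2m=r$. Then $D$ is square. A one-sided inverse of a square matrix over a skew field is two-sided. Applying this at every point gives

$$KD^*RD=1.\tag{2.7}$$

We need two consequences.

**Unique continuation.** Using only the Leibniz rule and $\partial\partial^{-1}=\partial^{-1}\partial=1$, write the left side of (2.7) as $M_0+M_1\partial^{-1}M_2$. Here $M_0$ is a differential operator and $M_1,M_2$ are smooth matrices. By (2.7), $M_0=1$.

The same rules hold for $\partial^{-1}=\int_{\sigma_*}^\sigma$ acting on functions that vanish near $\sigma_*$. If such a function satisfies $Dv=0$, then

$$v+M_1\int_{\sigma_*}^\sigma M_2v=0.$$

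This homogeneous Volterra equation gives $v=0$. Therefore *a solution of $Dv=0$ that vanishes on a subinterval vanishes everywhere.*

**Changes of variables.** Suppose that $w=\tilde w\circ\Phi$, where $w$ and $\tilde w$ are minimal representations and $\Phi$ is any local map. Then $D=\tilde DS$, and (2.5) gives $\tilde D(SKS^*-K)\tilde D^*=0$. The operators $\tilde D$ and $\tilde D^*$ are formally invertible, so $SKS^*=K$.

The differential operator $KS^*K^{-1}$ is then a right inverse of $S$, hence also a left inverse. Because $S$ is surjective, the differentials of $\sigma,\Phi,\Phi',\dots$ are linearly independent. Because $\delta u=KS^*K^{-1}\delta\Phi$, the differential of $u$ is a combination of finitely many of them. By the submersion theorem, $u$ is locally a function of a finite jet of $\Phi$. Therefore *$\Phi$ is automatically canonical and has a local inverse.*

## III. THE LAGRANGIAN SUBALGEBRA OF A REPRESENTATION

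### A. Variation of the holonomy

Take a configuration on an interval with left end $\sigma_0$, and keep $g(\sigma_0)$ fixed in all variations. The solutions of $\nabla\lambda=0$ are $\lambda={\rm Ad}_g\lambda_0$ with constant $\lambda_0$. They satisfy $\lambda=P\pi\lambda$ and $L\pi\lambda=0$. Define

$$\mathfrak k=\{\lambda_0\in\mathfrak d:\ D^*\pi\,{\rm Ad}_g\lambda_0=0\},\qquad\mathfrak l_u(\sigma)={\rm Ad}_{g(\sigma)}\mathfrak k.\tag{3.1}$$

The function $KD^*\pi\lambda$ is annihilated by $D$. By unique continuation, the condition in (3.1) holds everywhere if it holds on a subinterval. Hence $\mathfrak l_u(\sigma)$ depends only on the germ of $u$ at $\sigma$. Also, $\mathfrak k$ is unchanged by variations that vanish near $\sigma_0$.

For such a variation $v=\delta u$ and a point $\sigma_1>\sigma_0$, put

$$\Theta(v)=g^{-1}\delta g(\sigma_1)=-\int_{\sigma_0}^{\sigma_1}{\rm Ad}_g^{-1}Dv.\tag{3.2}$$

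Integration by parts gives

$$\langle\lambda_0,\Theta(v)\rangle=-\int_{\sigma_0}^{\sigma_1}v\cdot D^*\pi\lambda+\text{terms linear in }v(\sigma_1),\dots,v^{(k-1)}(\sigma_1).\tag{3.3}$$

So the values of $\Theta$ on variations supported inside $(\sigma_0,\sigma_1)$ form exactly the space $\mathfrak k^\perp$.

Let $\chi$ vanish near $\sigma_0$ and equal $1$ near $\sigma_1$. For any $\lambda_0\in\mathfrak d$ set $v_\lambda=KD^*(\chi\pi\lambda)$. By (2.5) and (2.3), $Dv_\lambda=-\nabla P(\chi\pi\lambda)$. The integrand in (3.2) is therefore a total derivative, and

$$\Theta(v_\lambda)=\lambda_0.\tag{3.4}$$

If $\lambda_0\in\mathfrak k$, then $v_\lambda$ vanishes near both ends. This shows $\mathfrak k\subset\mathfrak k^\perp$.

Conversely, let $\lambda_0=\Theta(v)$ with $v$ supported inside $(\sigma_0,\sigma_1)$, and put

$$\varepsilon(\sigma)=-{\rm Ad}_{g(\sigma)}\int_{\sigma_0}^\sigma{\rm Ad}_g^{-1}Dv.$$

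Then $\nabla\varepsilon=-Dv\in\mathfrak s$, so $\varepsilon=P\pi\varepsilon$ and $L\pi\varepsilon=Dv$. The function $v-KD^*\pi\varepsilon$ lies in $\ker D$ and vanishes near $\sigma_0$, so it is zero. Near $\sigma_1$ we have $v=0$ and $\varepsilon={\rm Ad}_g\lambda_0$. Hence $\lambda_0\in\mathfrak k$, and $\mathfrak k=\mathfrak k^\perp$.

Now consider $u+sv_1+tv_2$, with $v_1,v_2$ supported inside $(\sigma_0,\sigma_1)$. For all small $s,t$, the elements $\Theta_s=g^{-1}\partial_sg(\sigma_1)$ and $\Theta_t=g^{-1}\partial_tg(\sigma_1)$ lie in the fixed space $\mathfrak k$. The Maurer-Cartan equation gives

$$[\Theta_s,\Theta_t]=\partial_t\Theta_s-\partial_s\Theta_t\in\mathfrak k.\tag{3.5}$$

At $s=t=0$ these two elements of $\mathfrak k$ are arbitrary. Thus *$\mathfrak k$ is a Lagrangian subalgebra of $\mathfrak d$*, meaning a subalgebra equal to its orthogonal complement.

### B. Locality of the holonomy

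Fix $z\in U$ with base point $\sigma_1$, and a configuration $u_0$ through $z$ with $\sigma_1$ in the interior of its interval. Let $\mathcal V$ be the convex set of configurations $u_0+v$, where $v$ vanishes near $\sigma_0$ and is small in the $C^k$ norm. All of them have the same $\mathfrak k$.

Suppose that two members of $\mathcal V$ have the same $k$-jet at a point $\sigma$ near $\sigma_1$. Along the segment joining them, (3.3) gives $g^{-1}\partial_sg(\sigma)\in\mathfrak k^\perp=\mathfrak k$. So $g(\sigma)$ stays close to $g_{u_0}(\sigma_1)$ and moves in one leaf of the left-invariant foliation defined by $\mathfrak k$. Every local first integral of this foliation, evaluated at $g_u(\sigma)$, therefore depends only on the $k$-jet of $u$ at $\sigma$.

This dependence is smooth. To see it, use the family $u_0+\chi Q$, where $Q$ is a polynomial of degree $k$ with small coefficients. The point $\sigma$ and the coefficients of $Q$ are coordinates on $U$ near $z$.

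Moreover, every germ whose $k$-jet is near $z$ belongs to a member of $\mathcal V$. Indeed, it differs from a germ of $u_0+\chi Q$ by a remainder vanishing to order $k+1$. After multiplication by a cutoff of width $\epsilon$, this remainder has $C^k$ norm $O(\epsilon)$.

We conclude that *the first integrals of the foliation are local functions near $z$.* In particular, $\mathfrak l_u(\sigma)$ is a smooth function $\mathfrak l(z)$ on $U$, and its conjugacy class is locally constant. It is an invariant of equivalence, because $\ker(\tilde DS)^*=\ker\tilde D^*$ for invertible $S$.

Finally, (3.4) shows that $g_u(\sigma_1)$, $u\in\mathcal V$, fills a neighbourhood of $g_{u_0}(\sigma_1)$, however small $\mathcal V$ is.

### C. Normal form of the subalgebra

The facts below are close to those of [10]. We prove them in the real form that we need.

**The Cartan part.** Let $\mathfrak l$ be a Lagrangian subalgebra, and let $V$ be the image of $\mathfrak l\cap\mathfrak b$ in $\mathfrak b/\mathfrak n=\mathfrak h$. We have

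$$(\mathfrak l\cap\mathfrak b+\mathfrak n)^\perp=(\mathfrak l+\mathfrak n)\cap\mathfrak b=\mathfrak l\cap\mathfrak b+\mathfrak n,$$

so $V$ is Lagrangian in $\mathfrak h$. It meets the definite spaces $\mathfrak h_\pm$ trivially. Hence $r_+=r_-=m$, and there are isometries $\iota_\pm:\mathbb R^m\to\mathfrak h_\pm$ with

$$V=\{(\iota_+y,-\iota_-y)\}.\tag{3.6}$$

No root vanishes on $V$. Thus $\mathfrak l\cap\mathfrak b$ contains an element $t$ with regular Cartan part.

We regard the roots of both $\mathfrak g_\pm$ as vectors in $\mathbb R^m$, through $\gamma(\iota_\pm y)=\gamma\cdot y$. Let $\Delta_\pm\subset\mathbb R^m$ be the two sets of simple roots.

**Generic position.** The set

$$U_0=\{z\in U:\ \mathfrak l(z)\cap\mathfrak n=0\}\tag{3.7}$$

is open. To show that it is dense, take any nonempty open subset of $U$ and choose $z$ in it minimizing $\dim(\mathfrak l(z)\cap\mathfrak n)$. This dimension is upper semicontinuous, so it is constant near $z$. Write $\mathfrak l=\mathfrak l(z)$. By the last statement of Sec. III B, $\dim({\rm Ad}_g\mathfrak l\cap\mathfrak n)$ is constant for $g$ near $1$.

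Given $\nu\in\mathfrak l\cap\mathfrak n$ and $X\in\mathfrak d$, there is then a smooth curve $\nu(s)\in{\rm Ad}_{\exp sX}\mathfrak l\cap\mathfrak n$ through $\nu$. Differentiating gives $[X,\nu]\in\mathfrak l+\mathfrak n$. Pairing with $t$ gives $\langle X,[\nu,t]\rangle=0$ for all $X$. Since ${\rm ad}\,t$ is invertible on $\mathfrak n$, we get $\nu=0$. Thus *$U_0$ is open and dense.*

**The root part.** Suppose $\mathfrak l\cap\mathfrak n=0$, or equivalently $\mathfrak l+\mathfrak b=\mathfrak d$. Then $\mathfrak l\cap\mathfrak b$ is abelian. Conjugating $t$ into $\mathfrak h$ by an element of $N$, we obtain

$$\mathfrak l={\rm Ad}_{n_0}\mathfrak l_0,\qquad\mathfrak l_0\cap\mathfrak b=V.\tag{3.8}$$

The element $n_0\in N$ is unique, because $V$ contains regular elements.

The relation $\mathfrak l_0+\mathfrak b=\mathfrak d$ holds separately in each weight space of $V$. The only root vector in $\mathfrak b$ that can have the weight of $f^\pm_\gamma$ is $e^\mp_\gamma$. So for every positive root $\gamma$ of $\mathfrak g_\pm$, the algebra $\mathfrak l_0$ contains a unique element

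$$x^\pm_\gamma=f^\pm_\gamma+\mu^\pm_\gamma e^\mp_\gamma.\tag{3.9}$$

The second term is absent unless $\gamma$ is a positive root of both algebras. In that case $\langle x^+_\gamma,x^-_\gamma\rangle=0$ gives $\mu^+_\gamma=\mu^-_\gamma\equiv\mu_\gamma$.

Let $\alpha\in\Delta_+$ with $\mu_\alpha\ne0$. Suppose that $\alpha=\beta+\gamma$ with $\beta,\gamma$ positive roots of $\mathfrak g_-$. Then

$$[x^+_\alpha,x^-_\beta]=\mu^-_\beta[f^+_\alpha,e^+_\beta]+\mu_\alpha[e^-_\alpha,f^-_\beta].$$

The first term is in $\mathfrak n\cap\mathfrak g_+$, since $\alpha$ is simple in $\mathfrak g_+$ and $\beta\neq\alpha$. The second is a nonzero multiple of $e^-_\gamma$. This contradicts $\mathfrak l_0\cap\mathfrak n=0$, so $\alpha\in\Delta_-$. The same argument applies with the signs exchanged. Hence *the simple roots with $\mu_\alpha\ne0$ form a subset $\Gamma\subset\Delta_+\cap\Delta_-$.*

**Existence.** All data $(\iota_\pm,\Gamma,\mu_\alpha)$ of this kind occur. Let $\mathfrak m_\pm$ be generated by $e^\pm_\alpha,f^\pm_\alpha$ with $\alpha\in\Gamma$. These two algebras have the same Cartan matrix. By Serre's theorem there is an isomorphism $\psi:\mathfrak m_+\to\mathfrak m_-$ with

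$$\psi f^+_\alpha=\mu_\alpha e^-_\alpha,\qquad\psi(\mu_\alpha e^+_\alpha)=f^-_\alpha,\qquad\psi\,\iota_+\alpha=-\iota_-\alpha.$$

It preserves the forms on the Cartan subalgebras, hence everywhere.

Let $\mathfrak l_0$ be the span of $V$, the graph of $\psi$, and the negative root vectors outside $\mathfrak m_+\oplus\mathfrak m_-$. It is an isotropic subalgebra. It has one basis vector for each negative root in addition to $V$, so it has half the dimension of $\mathfrak d$. It satisfies $\mathfrak l_0\cap\mathfrak b=V$ and has the prescribed $\mu_\alpha$.

## IV. 2D INDUCED GRAVITY AS THE UNIQUE EFFECTIVE ACTION

### A. Bosonic representations of the constraints

Take $\mathfrak l_0$ as above. For $\mathbb R^m$-valued fields $\phi,p$ put

$$q=\tfrac12(\iota_+\phi,\iota_-\phi),\qquad\hat p=(\iota_+p,-\iota_-p),\qquad\mathfrak l_q={\rm Ad}_{e^q}\mathfrak l_0.$$

Then $\langle q,\hat p\rangle=\phi\cdot p$. The values of $q$ form an isotropic complement $\tilde V$ of $V$ in $\mathfrak h$, and

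$$\mathfrak d=\mathfrak n\oplus\tilde V\oplus\mathfrak l_q.\tag{4.1}$$

By (3.9), the general element of $\mathfrak l_q\cap(f+\mathfrak b)$ is

$$C=f+\hat p+\sum_{\alpha\in\Gamma}\mu_\alpha e^{\alpha\cdot\phi}(e^+_\alpha+e^-_\alpha).$$

Consider the connection $\mathcal A=C-q'$. Its two components are

$$\mathcal A_\pm=f_\pm\pm\iota_\pm\big(p\mp\tfrac12\phi'\big)+\sum_{\alpha\in\Gamma}\mu_\alpha e^{\alpha\cdot\phi}e^\pm_\alpha.\tag{4.2}$$

We show that its gauge invariants form a representation.

The derivative $\nabla$ preserves $\mathfrak l_q$-valued functions. Furthermore

$$\delta\mathcal A=\rho-\nabla\delta q,\qquad\rho=\delta C+[C,\delta q]\in\mathfrak l_q,\tag{4.3}$$

and the Cartan part of $\rho$ is $\delta\hat p$. By (4.1), the gradient of a gauge invariant functional can be chosen as $\varepsilon=\xi+\lambda$, with $\xi\in\tilde V$ and $\lambda\in\mathfrak l_q$. Then

$$\delta F=\int\langle\xi,\delta\hat p\rangle+\langle\nabla\varepsilon,\delta q\rangle.\tag{4.4}$$

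For two such functionals, isotropy gives $\langle\lambda_1,\nabla\lambda_2\rangle=0$. Since $\tilde V$ is isotropic and abelian, also $\langle\nabla\xi_1,\xi_2\rangle=0$. One integration by parts now yields

$$-\int\langle\varepsilon_1,\nabla\varepsilon_2\rangle=\int\langle\nabla\varepsilon_1,\xi_2\rangle-\langle\xi_1,\nabla\varepsilon_2\rangle.\tag{4.5}$$

The left side is the $W$ bracket (2.2). By (4.4), the right side is the canonical bracket. So (4.2) defines a representation.

By (4.3), covariantly constant sections of $\mathfrak l_q$ annihilate all compactly supported variations of $\mathcal A$. Comparing dimensions, the invariant of this representation is $\mathfrak l={\rm Ad}_n\mathfrak l_q$, where $n\in N$ takes (4.2) to the gauge $f+w$.

Through (3.6), (3.8) and (3.9), this invariant determines $V$, $\Gamma$ and the numbers $\mu_\alpha e^{\alpha\cdot\phi}$. Thus $V$, $\Gamma$ and the signs of the $\mu_\alpha$ are invariants of equivalence. The remaining freedom consists of orthogonal transformations of $\mathbb R^m$ and of the values $|\mu_\alpha|$. It is absorbed by rotating $(\phi,p)$ and shifting $\phi$, since the roots in $\Gamma$ are linearly independent.

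### B. Completeness

Now take an arbitrary minimal representation $w$ and a jet $z\in U_0$. Write $\mathfrak l(z)={\rm Ad}_{n_0}\mathfrak l_0$ as in (3.8). Choose the initial value of $g$ so that $g_{u_0}(\sigma_1)=n_0$. Then $\mathfrak k=\mathfrak l_0$.

By (4.1), group elements near $n_0$ factor uniquely as

$$g=n\,e^q\,\ell,\tag{4.6}$$

with $n\in N$ near $n_0$, $q\in\tilde V$ near $0$, and $\ell$ near $1$ in the local subgroup generated by $\mathfrak l_0$. The factors $n$ and $q$ are first integrals of the foliation of Sec. III B. Hence they are local functions of $u$.

Substituting (4.6) in $g'=-(f+w)g$ gives

$$n^{-1}(f+w)n+n^{-1}n'+q'=-{\rm Ad}_{e^q}(\ell'\ell^{-1}).\tag{4.7}$$

The left side lies in $f+\mathfrak b$ and the right side in $\mathfrak l_q$. Both therefore equal $C$ for some $\hat p\in V$. This $\hat p$ is a local function, since the left side is one.

So $f+w$ is gauge equivalent to (4.2), with $\phi$ and $p$ local functions of $u$. By Sec. II B, the map $u\mapsto(\phi,p)$ is canonical and invertible. We have proved the following.

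**Theorem 1.** *A representation of the $W$ algebra (2.2) on $m$ canonical pairs has $2m\ge r_++r_-$. If equality holds, then $r_+=r_-=m$. Near every jet over an open dense subset of its domain, an invertible local canonical transformation then turns it into the gauge invariants of (4.2). The equivalence classes correspond bijectively to the following data:*

- *an isometry $\iota_-\iota_+^{-1}:\mathfrak h_+\to\mathfrak h_-$;*
- *a subset $\Gamma$ of the simple roots that $\mathfrak g_+$ and $\mathfrak g_-$ have in common under this isometry;*
- *a sign ${\rm sgn}\,\mu_\alpha$ for each $\alpha\in\Gamma$.*

Empty $\Gamma$ gives the Miura free field representation, and $\Gamma=\Delta_+=\Delta_-$ gives Toda theory. The other cases are Toda theories of a common Levi subalgebra together with free fields.

### C. The Virasoro algebra

Return to (1.1), with $m=1$. If $\kappa_+\kappa_-<0$, the forms on the two copies of $sl(2)$ have the same sign. Then $r_+\ne r_-$, and there is no representation.

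Let $\kappa_\pm>0$. The two simple roots are numbers $\alpha_\pm$ with $\alpha_\pm^2=1/\kappa_\pm$, and $\iota_\pm y=\frac12\alpha_\pm yH$. The gauge transformation $e^{-jE}$ takes $F+jH+bE$ to $F+(j^2+j'+b)E$. Hence (4.2) gives

$$T_\pm=\pm\tfrac12\big(p\mp\tfrac12\phi'\big)^2+\frac1{\alpha_\pm}\big(p\mp\tfrac12\phi'\big)'\pm\mu e^{\alpha_+\phi},\tag{4.8}$$

where $\mu=0$ unless $\alpha_+=\alpha_-$. A canonical rescaling turns this into (1.4), with $\eta={\rm sgn}(\alpha_+\alpha_-)$.

The case $\kappa_\pm<0$ follows by exchanging $T_+$ and $T_-$, which replaces $(\kappa_+,\kappa_-)$ by $(-\kappa_-,-\kappa_+)$.

The subalgebras of the different normal forms are not conjugate under the connected group.

- For $\mu=0$, the algebra $\mathfrak l_0$ is solvable, with derived algebra spanned by $f_+$ and $f_-$. A conjugation between two such algebras lies in the lower Borel subgroup. It therefore preserves $V$, and with it $\eta$.
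- For $\mu\neq0$, the algebra $\mathfrak l_0$ is the graph of $\psi$. Changing the sign of $\mu$ composes $\psi$ with an outer automorphism of $sl(2,\mathbb R)$.

Since the conjugacy class of $\mathfrak l(z)$ is locally constant, the type cannot change within a connected domain.

**Theorem 2.** *Let local functions $T_\pm$ of one canonical pair, of any differential order, satisfy (1.1) with $\kappa_\pm\ne0$. Then $\kappa_+\kappa_->0$. Near every jet over an open dense subset of the domain, they are equivalent to exactly one of the forms (1.4) with*

$$(\eta,\mu)=(1,0),\ (-1,0),\qquad\text{or, only if }\kappa_+=\kappa_-,\qquad(\eta,\mu)=(1,1),\ (1,-1).$$

*On a connected domain only one of these forms occurs.*

We add three comments.

First, the $\theta$ term in (1.3) is not a new representation. In terms of the momentum $p+\kappa\theta e^{\phi/2}$ it disappears, and $\mu$ is replaced by $\mu-\kappa\theta^2/2$. This explains why [1] found only this combination in the cosmological term. On the other hand, the dual free solution with $\eta=-1$ fits the ansatz of [1] but is not equivalent to any member of (1.3).

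Second, the Bäcklund map from Liouville theory to a free field (see [13]) is canonical but nonlocal. Theorem 2 shows that no local map can replace it.

Third, the transformation $\Phi$ may in general depend explicitly on $\sigma$. It does not if $\int(T_++T_-)$ generates translations, $\{u,\int(T_++T_-)\}=-u'$. Indeed, the flow of $\Phi$ is then $-\Phi'$ plus the explicit $\sigma$ derivative of $\Phi$. In (1.4), $T_++T_-$ equals $-p\phi'$ up to a total derivative, so the same flow is $-\Phi'$.

### D. Effective action

A local canonical transformation preserves $\int\delta p\wedge\delta\phi$. By local exactness of the variational complex [14], it changes $p\dot\phi$ only by a total derivative. It is therefore enough to insert (1.4) in (1.2).

Put $h=h^+-h^-$, assumed nonzero, and $B_\pm=\beta_+h^{+\prime}\pm\beta_-h^{-\prime}$. Up to a total derivative, the Lagrangian is

$$p\Big[\dot\phi+\tfrac12(h^++h^-)\phi'+B_+\Big]-\frac{hp^2}{2\kappa}-\frac{\kappa h}8\phi'^2-\frac\kappa2B_-\phi'-\mu he^\phi.$$

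Eliminating $p$ gives

$$W=\int d\tau d\sigma\Big\{\frac\kappa{2h}\Big[(\dot\phi+h^+\phi'+2\beta_+h^{+\prime})(\dot\phi+h^-\phi'+2\beta_-h^{-\prime})+B_-^2\Big]-\mu he^\phi\Big\}.\tag{4.9}$$

For $\beta_\pm=1$ this is the action of [1], which becomes the covariant Liouville action after the counterterm found there is added.

By Theorem 2, every action (1.2) with one scalar and nonzero central charges reduces to (4.9) near generic fields, whatever the number of derivatives in $T_\pm$. If $c_+\ne c_-$, so that there is a gravitational anomaly, no cosmological term is possible. If $c_+c_-<0$, one real scalar is not enough.

## V. CONCLUSION

We have shown that the form of the induced gravity action follows from the constraint algebra, locality and the number of fields. No assumption on scaling dimension, derivative order or polynomial dependence on the momenta is needed.

In Sec. II the minimal number of fields made the linearization of the constraints a square operator with unique continuation. In Sec. III this forced the holonomy of the constraints to be a local function modulo a Lagrangian subgroup. In Sec. IV the factorization of this holonomy supplied the Liouville or Toda field and its momentum. The classification reduced to finding the simple roots common to the left and right algebras.

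The results concern classical brackets and are local in jet space. We have not found normal forms on the nowhere dense set $U\setminus U_0$, nor decided whether this set can be nonempty. Periodicity and boundary conditions may distinguish representations that are locally equivalent. Representations with more than the minimal number of fields, and the supersymmetric case, remain to be studied.
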